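\documentclass{llncs}

\usepackage{amsmath}
\usepackage{fullpage}

\newcommand{\F}{\mathcal{F}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\select}{\mathit{select}}
\newcommand{\owner}{\mathit{owner}}
\newcommand{\offset}{\mathit{offset}}
\newcommand{\tail}{\mathit{tail}}
\newcommand{\expand}{\mathit{expand}}
\newcommand{\track}{\mathit{track}}
\newcommand{\occ}{\mathit{occ}}

\title{A Simpler Grammar-Based Compressed Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Claude and Navarro showed how to turn any context-free grammar for a text
into an index whose search time is independent of the grammar height. We
give a simpler construction, which stores the rules as one permutation and
uses no grammar tree and no succinct trees. For a text $T[1..u]$ and a
grammar with $n$ symbols, size $N$ and height $h$, the index takes at most
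$2N\lg n+N\lg u+O(1)$ bits. It locates the $\occ$ occurrences of a pattern
of length $m$ in time $O(m^2+(m+\occ)\lg n)$, and extracts $\ell$
consecutive letters in time $O(\ell+h\lg(N/h))$. This implies their
published theorem and removes its tradeoff parameter. On constant alphabets
the search time is $O(m^2+\occ\lg n)$.
\end{abstract}

\section{Introduction and Related Work}

A repetitive text $T[1..u]$ over alphabet $[1..\sigma]$ can often be
described by a much smaller context-free grammar whose language is $\{T\}$
\cite{KY00,CLLPPSS05}. We write $n$ for the number of symbols of the grammar
(terminals included), $N$ for its {\em size}, that is, the total length of
its right-hand sides, and $h$ for the height of its parse tree. A {\em
self-index} replaces the grammar by a structure that can both extract
substrings of $T$ and locate the $\occ$ occurrences of a pattern $P[1..m]$.

Grammar-based self-indexes follow a scheme that K\"arkk\"ainen \cite{Kar99}
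developed for Lempel-Ziv parsings. Some ``primary'' occurrences are found by
two-dimensional range searching, and the others are obtained as their
copies. In the first such index for straight-line programs \cite{CN11}, the
search time grew with $h$. Claude and Navarro \cite{CNpre,CN12} removed this
dependence and admitted arbitrary grammars. For any $0<\epsilon\le1$, their
index takes $2N\lg n+N\lg u+\epsilon\,n\lg n+o(N\lg n)$ bits and searches in
time
\begin{equation} \label{eq:cn}
O\left((m^2/\epsilon)\lg\left(\frac{\lg u}{\lg n}\right)+(m+\occ)\lg n\right).
\end{equation}
Its extraction and construction bounds are those of Theorem~\ref{thm:main}
below.

Their proof is organized around the {\em grammar tree}, a pruned parse tree.
Besides a wavelet tree and sampled Patricia trees, it needs three succinct
trees, three invertible permutations, a compressed bitmap, and a
large-alphabet sequence with fast $\select$. The journal version, with
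Pacheco \cite{CNP21}, keeps this architecture and uses faster range
searching. Christiansen et al.~\cite{CEKNP21} lower the dependence on $m$
within $O(N\lg u)$ bits, but do not control the constant in the space.

We keep the wavelet tree and the Patricia trees, and represent the grammar
itself with one permutation and plain arrays. The result is the following.

\begin{theorem} \label{thm:main}
Given a context-free grammar with $n$ symbols, size $N$ and height $h$ that
generates a text $T[1..u]$ over $[1..\sigma]$, one can build an index of at
most $2N\lg n+N\lg u+O(1)$ bits that locates the $\occ$ occurrences of any
pattern $P[1..m]$ in time
\[ O\left(m^2+(m+\occ)\lg n\right), \]
and also within time $O(m^2\lg\sigma+\occ\lg n)$. The index extracts any
$\ell$ consecutive letters of $T$ in time $O(\ell+h\lg(N/h))$. The
construction is deterministic, and needs $O(u+N\lg N)$ time and $O(u\lg u)$
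bits of working space.
\end{theorem}

This implies the published theorem of Claude and Navarro \cite{CN12} for
every $\epsilon$. Their 2011 preprint \cite{CNpre} states~(\ref{eq:cn}) with
$\occ\lg n$ in place of $(m+\occ)\lg n$. Its proof, however, makes up to
$m-1$ range queries, which cost $O(\lg n)$ each even when they report
nothing, and the published version adds the missing term.
Theorem~\ref{thm:main} meets even the preprint's bound when $\sigma=O(1)$,
when $m\ge\lg n$, and when $\occ\ge m$. We do not prove that bound in the
remaining case, an unbounded alphabet with $\occ<m<\lg n$, and we know of no
proof of it.

The simplification comes from storing one array instead of two. The earlier
index keeps both the symbols of the rules and a sorted list of their
positions. If the list is sorted first by symbol, it determines the rules,
and it also gives the places where each symbol is used, which is all we need
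to track copies. The space saved lets us take every auxiliary structure in
its ordinary word-based form, on a constant fraction of the items. No other
sampling rate or tradeoff has to be tuned.

The individual ingredients are known. The range search and the sampled
Patricia trees are from Claude and Navarro \cite{CN11}, as are the
amortization over nonterminals that are used twice and the suggestion of
sampling the offsets \cite{CNpre}. Expansion along leftmost paths is due to
G\k{a}sieniec et al.~\cite{GKPS05}, and blind trie search to Ferragina and
Grossi \cite{FG99}. Reading a sequence through the inverse of a permutation
that sorts it is an idea of Golynski et al.~\cite{GMR06}.

\section{Basic Concepts}
\label{sec:basic}

We work on a RAM with words of $\Theta(\lg u)$ bits. In time bounds, $\lg x$
means $\max(1,\log_2x)$. We assume that $u$ exceeds a large enough absolute
constant, as shorter texts can be stored in $O(1)$ bits.

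\subsection{Sequence Representations}

For a sequence $B$, $\rank_a(B,i)$ counts the copies of $a$ in $B[1..i]$,
and $\select_a(B,j)$ is the position of the $j$th copy. A bitmap of length
$k$ supports both in constant time with $O(k)$ bits, and is built in $O(k)$
time \cite{Cla96}.

A {\em wavelet tree} \cite{GGV03,MN07} stores a sequence $W[1..N]$ over
$[1..n]$ in $(1+o(1))N\lceil\lg n\rceil$ bits, as $N\to\infty$, and is built
in $O(N\lg n)$ time. It gives $W[c]$ and $\rank_a(W,c)$ in time $O(\lg n)$.
Given two intervals, it counts the positions $c\in[c_1..c_2]$ with
$W[c]\in[x_1..x_2]$ in time $O(\lg n)$, and lists them in $O(\lg n)$ further
time each.

A permutation $\Pi[1..N]$, stored as a plain array, can be inverted at any
point in time $O(t)$ with $O(N/t)$ extra words and $O(N)$ extra bits, built
in $O(N)$ time \cite{MRRR03}. It suffices that, on every cycle longer than
$t$, each $t$th element points to the previous such element.

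\subsection{Linear-Space Structures}

We use three standard structures. Each takes $O(k)$ words and answers in
constant time.

\begin{itemize}
\item {\em Level ancestors}: the ancestor of a given node at a given depth,
in a forest of $k$ nodes. It is built in $O(k)$ time \cite{BF04}.
\item {\em Dictionaries}: the value attached to a given key, among $k$
one-word keys. It is built deterministically in $O(k\lg k)$ time
\cite{HMP01}.
\item {\em Common prefixes}: the length of the longest common prefix of two
suffixes of a string of length $k$ over $[1..k]$. It is built in $O(k)$ time
\cite{KSB06,BF00}. We need it only during construction.
\end{itemize}

\section{Preprocessing and Representing the Grammar}
\label{sec:preproc}

As in the earlier index, the terminals are $1,\ldots,\sigma$, each
nonterminal has one rule, and every symbol takes part in the derivation. Let
$\F(X)$ be the string generated by symbol $X$, called its {\em expansion}.

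We first {\em reduce} the grammar. We delete the nonterminals with empty
expansion, then bypass the rules of length one, and finally replace every
nonterminal that is mentioned only once by its right-hand side. This takes
$O(N)$ time and increases none of $n$, $N$ and $h$.\footnote{If $N>2u$,
which requires rules of length below two, the $O(N)$ words in which the
input is held and reduced are not counted as working space.} Afterwards,
every rule has length at least two, and every nonterminal other than the
start symbol is mentioned at least twice. Until Section~\ref{sec:space} the
parameters refer to a reduced grammar, and $r\le N/2$ is its number of
rules.

We number the start symbol $n$, and the other symbols $1,\ldots,n-1$ in
lexicographic order of their reversed expansions. Let $R[1..N]$ be the
concatenation of the right-hand sides, ordered by left-hand side. All the
symbols but $n$ appear in $R$, so $n\le N+1$.

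The string $S=\F(R[1])\cdots\F(R[N])$ is short (cf.~\cite{CLLPPSS05,Gan18}).
Read rule by rule, it has length $\sum_X|\F(X)|$, summed over the
nonterminals. Read symbol by symbol, it contains at least two copies of each
of those expansions except $T$. Hence $|S|\ge2(|S|-u)$, that is, $|S|\le2u$.
Also, $u$ is at most the product of the lengths of the rules, so
\begin{equation} \label{eq:N}
\lg u\le N\le|S|\le2u.
\end{equation}

\begin{definition}
Let position $p$ of $R$ belong to the right-hand side $R[a..b]$ of $X$. We
define
\[ \owner(p)=X,\qquad \offset(p)=|\F(R[a])\cdots\F(R[p-1])|,\qquad
\tail(p)=\F(R[p+1])\cdots\F(R[b]). \]
Array $A[1..N]$ lists the positions in lexicographic order of their tails,
with ties broken arbitrarily. Array $\Pi[1..N]$ results from stably sorting
$A$ by the symbols $R[p]$.
\end{definition}

Thus $\Pi$ consists of $n-1$ nonempty {\em blocks}, and block $X$ lists the
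positions where $X$ is mentioned. For example, the rules $X\to\mathtt{ab}$
and $Z\to X\mathtt{c}X$ give the symbol order
$\mathtt{a},\mathtt{b},X,\mathtt{c},Z$ and the arrays $R=(1,2,3,4,3)$,
$A=(2,5,4,1,3)$ and $\Pi=(1\mid2\mid5,3\mid4)$.

Fix an integer constant $t$, to be chosen in Section~\ref{sec:space}. We
call a component {\em light} if it takes $O((N/t)\lg u+N)$ bits, with a
hidden constant that is independent of $t$. Time bounds may hide factors
that depend on $t$.

Neither $R$ nor $A$ is stored. We store $\Pi$, the light structure that
inverts it, and three bitmaps: $D[1..N]$ marks the starts of the blocks of
$\Pi$, $E[1..N]$ marks the starts of the rules in $R$, and $Y[1..n]$ marks
the terminals. In constant time we then have
\[ R[p]=\rank_1(D,\Pi^{-1}[p]),\qquad \owner(p)=\select_0(Y,\rank_1(E,p)). \]
Likewise, the rule of a nonterminal $X$ starts at
$\select_1(E,\rank_0(Y,X))$ and ends where the next one begins, and a
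terminal $X$ stands for the letter $\rank_1(Y,X)$.

We also store the $r$ lengths $|\F(X)|$ of the nonterminals, and a light
array with $\offset(p)$ for the multiples $p$ of $t$. Any other offset is
found in constant time by walking left, adding up lengths, until we meet a
multiple of $t$ or the start of the rule.

\section{Extracting Text}

\subsection{Extracting Arbitrary Substrings}
\label{sec:extract}

To extract $\ell$ letters from a given position, we descend in the parse
tree to the leaf at that position, choosing each child by binary search on
the offsets of a rule. The path uses $d\le h$ distinct rules, so their
lengths $k_1,\ldots,k_d$ add up to at most $N$. Since
$\log_2k\le\log_2(N/h)+kh/N$ for every $k\ge1$, the descent costs
$O(\sum_j\lg k_j)=O(h\lg(N/h))$.

Keeping the path on a stack, we continue with a left-to-right traversal
until $\ell$ letters have been output. Every node visited lies on the path
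to the first or last of those letters, or else in a subtree that is output
in full. As no node is unary, there are $O(\ell+h)$ such nodes. This
analysis remains valid if $N$ and $h$ are only upper bounds on the size and
the height.

\subsection{Expanding Prefixes and Suffixes of Rules}

For searching we need to avoid the descent. Consider the forest on the
symbols in which the parent of a nonterminal is the first symbol of its
rule. Its roots are the terminals, and its parent pointers can be read from
$R$.

A light structure gives depths and level ancestors in this forest. We mark
in a bitmap the least populated class of depths modulo $t$, which has at
most $n/t$ symbols. We store the depth of each marked symbol, link it to its
ancestor $t$ levels up if there is one, and keep a level ancestor structure
on the resulting forest. From any $X$, fewer than $t$ parent steps lead to a
marked symbol or a root, which reveals the depth of $X$. To find the
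ancestor at depth $j$, we walk up until we reach depth $j$ or a marked
symbol. In the second case we jump to the highest marked ancestor of depth
at least $j$, and take fewer than $t$ further steps.

Let $X_0,X_1,\ldots,X_d=X$ be the path from a root to $X$. Procedure
$\expand(X)$ outputs the letter $X_0$ and then, for $j=1,\ldots,d$, finds
$X_j$ and calls $\expand$ on each symbol of its rule after the first. Since
that first symbol is $X_{j-1}$, the output after round $j$ is $\F(X_j)$.
Every call outputs a letter at once, and every round makes at least one
call. Hence, if we stop after $\ell$ letters, we have spent $O(\ell)$ time.

A prefix of $\tail(p)$ is obtained by expanding $R[p+1],R[p+2],\ldots$ in
turn. The mirror image of the construction, which uses the last symbol of
each rule, outputs the reversed string $\F(X)^{rev}$. We have proved the
following.

\begin{lemma} \label{lem:extract}
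With the representation of Section~\ref{sec:preproc} and two further light
components, any $\ell$ consecutive letters of $T$ are extracted in time
$O(\ell+h\lg(N/h))$, and the first $\ell$ letters of any $\tail(p)$ or
$\F(X)^{rev}$ (all of them, if there are fewer) in time $O(\ell)$.
\end{lemma}

\section{Locating Patterns}

We assume that $P$ is over $[1..\sigma]$, since otherwise it does not occur.

\begin{definition}
A {\em primary occurrence} of $P$ is a pair $(p,i)$, with $1\le i<m$, such
that $P[1..i]$ is a suffix of $\F(R[p])$ and $P[i+1..m]$ is a prefix of
$\tail(p)$.
\end{definition}

Let $m\ge2$. Given an occurrence of $P$ in $T$, take the lowest node $v$ of
the parse tree that covers it. The occurrence starts with $i<m$ letters
inside some child of $v$. This child corresponds to a position $p$ in the
rule of $v$, and $(p,i)$ is primary. Conversely, a primary occurrence
$(p,i)$ and a node $v$ labeled $\owner(p)$ define an occurrence in $T$, from
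which this procedure recovers $v$, $p$ and $i$. So the occurrences in $T$
are in bijection with those triples. In particular, there are at most $\occ$
primary occurrences.

\subsection{Finding Primary Occurrences}
\label{sec:primary}

We store a wavelet tree for the sequence $W[c]=R[A[c]]$. Because $\Pi$ was
obtained by stable sorting, we can recover any cell of $A$ in time
$O(\lg n)$:
\[ A[c]=\Pi[\,\select_1(D,X)+\rank_X(W,c)-1\,],\qquad\text{where }X=W[c]. \]

We now have two sorted lists of strings: the {\em rows} $\F(X)^{rev}$, for
$1\le X<n$, and the {\em columns} $\tail(A[c])$, for $1\le c\le N$. For a
given $i$, let $[x_1..x_2]$ be the rows that start with $P[1..i]^{rev}$, and
$[c_1..c_2]$ the columns that start with $P[i+1..m]$. The primary
occurrences $(p,i)$ are exactly those with $p=A[c]$, where $c\in[c_1..c_2]$
and $W[c]\in[x_1..x_2]$. The wavelet tree lists them.

It remains to find the two intervals. The strings that start with a given
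$Q$ are those that are at least $Q$ and smaller than $Q$ followed by the
letter $\sigma+1$. So it suffices to count, in either list, the strings
smaller than a query $Q$ of length at most $m$. By Lemma~\ref{lem:extract},
comparing $Q$ with one string takes time $O(m+\lg n)$. We sample every $t$th
string of the list. Once we know how many samples are smaller than $Q$,
fewer than $t$ comparisons complete the count.

We append a letter $0$ to each sample and store the samples in a Patricia
tree, that is, a compacted trie that keeps only the first letter of each
edge. A node records its string depth, the interval of samples below it, and
its children in order. A dictionary maps each pair (node, letter) to the
corresponding child. This component is light.

Starting at the root, we move from a node of depth $d<|Q|$ to its child by
letter $Q[d+1]$, for as long as possible. We then compare $Q$ with any
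sample $Z$ below the last node reached, and let $e$ be the length of their
longest common prefix. No sample shares more than $e$ letters with $Q$.
Indeed, such a sample would branch from $Z$ at the node spelling $Q[1..e]$,
by letter $Q[e+1]$, and the descent would have reached that node and taken
that branch.

Let $v$ be the first node of depth at least $e$ on our descent. The samples
below $v$ are those that start with $Q[1..e]$. Those to their left are
smaller than $Q$, and those to their right are larger. If $e=|Q|$, no sample
below $v$ is smaller than $Q$. Otherwise, if $v$ is deeper than $e$, they
all compare with $Q$ as $Z$ does. In the remaining case $v$ has depth $e$
and no child by letter $Q[e+1]$, and a binary search among its children
separates the smaller samples from the larger in time $O(\lg n)$. Repeating
all this for $i=1,\ldots,m-1$ gives the next lemma.

\begin{lemma} \label{lem:primary}
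With the wavelet tree of $W$ and two further light components, the primary
occurrences with a given $i$ are counted in time $O(m+\lg n)$, and listed in
$O(\lg n)$ further time each. All the primary occurrences are therefore
found in time $O(m^2+(m+\occ)\lg n)$.
\end{lemma}

\subsection{Tracking Occurrences Through the Permutation}

Suppose that $P$ appears in $\F(X)$ preceded by $o$ letters. Procedure
$\track(X,o)$ reports the text position $o+1$ if $X$ is the start symbol.
Otherwise it calls $\track(\owner(p),\,o+\offset(p))$ for every $p$ in block
$X$ of $\Pi$.

A branch of the recursion is a sequence of positions $p_1,\ldots,p_d$ with
$R[p_1]=X$, $R[p_{j+1}]=\owner(p_j)$ and $\owner(p_d)=n$. These sequences
are precisely the upward paths from the nodes labeled $X$ to the root of the
parse tree, and $\sum_j\offset(p_j)$ is the number of letters of $T$ to the
left of the node. Thus one position is reported for each node labeled $X$.

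For each primary occurrence $(p,i)$ we call
$\track(\owner(p),\,\offset(p)+|\F(R[p])|-i)$. By the bijection above, every
occurrence of $P$ is reported exactly once. If $m=1$ we just call
$\track(\select_1(Y,P[1]),0)$. Since the grammar is reduced, a call on a
nonterminal either reports a position or makes at least two calls. So there
are $O(1+\occ)$ calls overall, at constant time each, and the whole search
takes time $O(m^2+(m+\occ)\lg n)$.

\subsection{Short Patterns}

The second search bound needs only a small table. Let $s=\max(\sigma,2)$.
For each of the $O(\sqrt N)$ strings of length at most $\frac12\log_sN$, we
store a bitmask of the values $i$ that yield a primary occurrence. The table
has $O(\sqrt N\lg N)$ bits, so it is light, and by Lemma~\ref{lem:primary}
it is filled in time $O(\sqrt N\lg^2N)$. For a pattern in the table we try
only those values of $i$. Each yields an occurrence, so the search takes
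time $O(m^2+\occ\lg n)$. For a longer pattern we have
$\lg n=O(\lg N)=O(m\lg\sigma)$, and the first bound already gives
$O(m^2\lg\sigma+\occ\lg n)$.

\subsection{Construction and Space}
\label{sec:space}

To build the index we write out $S$, and prepare $S$ and $S^{rev}$ for
common prefix queries. By~(\ref{eq:N}) this takes $O(u)$ time and words.
Every row or column is a substring of $S^{rev}$ or $S$ at a known position,
so two of them are compared in constant time, and both lists are sorted in
time $O(N\lg N)$. Each Patricia tree is obtained in one scan from the common
prefix lengths of consecutive samples. The dictionaries and the wavelet tree
take $O(N\lg N)$ time, and everything else takes $O(N)$. The working space
is $O(u)$ words.

The index consists of $\Pi$, the wavelet tree, the $r$ lengths, and a fixed
number of light components. By~(\ref{eq:N}), $N$ grows with $u$, so the
roundings and the redundancy of the wavelet tree add $o(N\lg u)$ bits. We
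choose $t$ so that these terms and the light components total at most
$\frac1{12}N\lg u$ bits for large $u$. The space is then at most
\begin{equation} \label{eq:space}
N\lg N+N\lg n+(r+N/12)\lg u.
\end{equation}
There are three cases.

\begin{itemize}
\item If $r>N/6$, then $\lg N\le\lg n+3$. As $r\le N/2$,
(\ref{eq:space}) is at most $2N\lg n+\frac7{12}N\lg u+3N$.

\item If $r\le N/6$ and $N\le n^3$, then
$\lg N\le\lg n+\frac23\lg N\le\lg n+\frac23\lg u+1$ by~(\ref{eq:N}), and
(\ref{eq:space}) is at most $2N\lg n+\frac{11}{12}N\lg u+N$.

\item If $N>n^3$, we halve the grammar before indexing it. We cut each
right-hand side into consecutive pairs, leaving at most one symbol unpaired,
create a nonterminal for each distinct pair, and reduce again. With an
$n\times n$ table this takes $O(N)$ time. The new grammar has height at most
$2h$, at most $2n^2=o(N)$ symbols, and size at most
$N/2+3n^2=(\frac12+o(1))N$. For it, (\ref{eq:space}) is at most
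$(1+o(1))N\lg n+(\frac{13}{24}+o(1))N\lg u$. The time bounds are preserved,
because $\lg(2n^2)=O(\lg n)$ and Section~\ref{sec:extract} applies with the
upper bounds $N$ and $2h$.
\end{itemize}

In every case the space is below $2N\lg n+N\lg u$ for large $u$. The bounds
also hold for the parameters of the input grammar, which are no smaller than
those of its reduction. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

Once the positions of a grammar are sorted by symbol and then by tail, a
single permutation serves to read the rules, to identify the points of the
range search, and to track the copies of an occurrence. The grammar tree
becomes unnecessary, and the remaining structures need only be sampled at a
constant rate.

Two questions remain. Can the term $m\lg n$ be removed on large alphabets
within the same space? Can the quadratic dependence on $m$ be lowered, as it
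can with $O(N\lg u)$ bits \cite{CEKNP21}, while keeping the constants of
Theorem~\ref{thm:main}?

\end{document}
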